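# The Approximability of Contracts for Sequential Search

Claude

*Autonomous unpublished manuscript*

**Abstract.** A principal delegates a Pandora's box search to an agent and pays him according to the prize he selects. Hoefer, Schecker and Schewior left open whether an optimal contract can be computed in polynomial time. We show that it cannot unless P = NP, and we determine the exponent of the best achievable approximation ratio. With $n$ boxes and $m$ prizes per box, we give an $O(\sqrt n\log(nm))$-approximation and prove that ratio $n^{1/2-\varepsilon}$ is NP-hard. We also give an additive approximation scheme, and we answer a second open question by showing that the principal never needs to pay more for a prize than it is worth to her. In the related model of Ezra, Feldman and Schlesinger, where the principal does not see which box produced the outcome, we give a $4n$-approximation and prove that ratio $n^{1-\varepsilon}$ is NP-hard.

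## 1. Introduction

**The problem [HSS].** There are $n$ independent boxes. Box $i$ costs the agent $c_i\ge0$ to open and contains prize $j\in[m]$ with probability $p_{ij}$. This prize is worth $a_{ij}\ge 0$ to the agent and $b_{ij}\ge0$ to the principal. All numbers are rational and encoded in binary.

The principal commits to a *contract*, which consists of transfers $0\le t_{ij}\le b_{ij}$. The agent then opens boxes adaptively and selects at most one revealed prize. He receives $a_{ij}+t_{ij}$ minus his opening costs, and she receives $b_{ij}-t_{ij}$. He maximizes his expected utility and breaks ties in her favor. The *utility* of a contract is her expected utility, and $\mathrm{OPT}$ is its maximum.

**Previous results.** Hoefer, Schecker and Schewior [HSS] evaluate a given contract and find the best linear contract in polynomial time. They find optimal general contracts in three cases: no agent values, binary boxes, and identical boxes with a single prize of value to the principal. They leave the general case open. They also ask whether the restriction $t_{ij}\le b_{ij}$ is without loss of generality. To our knowledge, no hardness result or approximation guarantee was known for general instances.

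Ezra, Feldman and Schlesinger [EFS] study a *hidden-box* model, defined in Section 6, in which the agent has no values of his own and payments cannot depend on the box. For independent boxes they show that exact optimization is NP-hard, that it is polynomial for constant $m$, and that linear contracts give an $O(n^2m)$-approximation. Their hardness of approximation requires correlated boxes. Their NP-hardness does not transfer to the model above, which is polynomial when the agent has no values. Later work treats linear contracts under matroid constraints [PSX].

**New results.**

**Theorem 1.**

(a) A contract of utility $\mathrm{OPT}/O(\sqrt n\log(nm))$ can be computed in polynomial time.

(b) For every $\varepsilon>0$, it is NP-hard to approximate $\mathrm{OPT}$ within $n^{1/2-\varepsilon}$, even if $m\le n$.

(c) For some constant factor greater than 1, approximation is NP-hard even if $m\le8$.

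**Theorem 2.** Let $B=\max b_{ij}$ and $\varepsilon,\eta\in(0,1/2]$. A contract of utility at least $(1-\varepsilon)\mathrm{OPT}-\eta B$ can be computed in time $|I|^{\mathrm{poly}(1/\varepsilon,\log(1/\eta))}$, where $|I|$ is the input size.

In particular, there is an additive PTAS when the principal's values lie in $[0,1]$, with arbitrary costs and agent values.

**Theorem 3.** Allowing arbitrary transfers $t_{ij}\ge0$ does not increase $\mathrm{OPT}$.

**Theorem 4.** In the hidden-box model with independent actions, a $4n$-approximate contract can be computed in polynomial time. For every $\varepsilon>0$, approximation within $n^{1-\varepsilon}$ is NP-hard.

**Where $\sqrt n$ comes from.** Making the agent open a box earlier has a fixed cost. The principal may be able to recover that cost only by also making him stop at several rare prizes of the box. Each such prize can cut off a stretch of the later search, and this encodes independent set.

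However, if there are $K$ disjoint stretches that can be cut off, the principal can earn about $K\cdot\mathrm{OPT}/n$ from the rare prizes alone. She can also earn about $\mathrm{OPT}/K$ by optimizing within one stretch. The two bounds meet at $K=\sqrt n$.

## 2. A normal form

Delete prizes of probability zero. Add a null box with cost 0 and the single prize $(0,0)$, so that we may assume the agent always selects a prize. In Sections 2–5, $n$ includes this box. Put $w_{ij}=a_{ij}+b_{ij}$.

Suppose the agent values prize $(i,j)$ at $s_{ij}$. An *index* of box $i$ is a number $\zeta_i$ with $\sum_jp_{ij}(s_{ij}-\zeta_i)^+=c_i$. An *index policy* opens boxes in nonincreasing order of index. It stops if the best value seen exceeds the next index, continues if that value is smaller, and may do either at equality. It then selects a best prize seen. Every index policy is optimal for the agent [W, KWW].

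### 2.1 Ranks and plans

The *base index* $z_i$ is the least index of box $i$ for the values $s_{ij}=a_{ij}$. Let $\Lambda=\{a_{ij}\}\cup\{z_i\}$ be the set of *levels*. A *rank* is a triple
$$r=(\lambda,q,i)\in\Lambda\times\{0,\dots,2nm\}\times[n].$$
It has level $\lambda(r)=\lambda$ and is *owned* by box $i$. Ranks are ordered lexicographically. Their number $R$ is polynomial in $nm$.

A *plan* for box $i$ consists of a *cap* $\kappa_i$ and prize ranks $\rho_{ij}\le\kappa_i$, all owned by $i$, such that
$$\lambda(\kappa_i)\ge z_i,\qquad\text{and}\qquad \lambda(\rho_{ij})\ge a_{ij}\ \text{ whenever }\rho_{ij}<\kappa_i .$$
The prizes with $\rho_{ij}=\kappa_i$ form the *pool*. A *profile* is a plan for each box. Define
$$G_i(r)=\sum_{j:\rho_{ij}=r}p_{ij}\,(w_{ij}-\lambda(r))-c_i\mathbf 1[r=\kappa_i],\qquad F_i(r)=\sum_{j:\rho_{ij}\le r}p_{ij},$$
$$\pi_i(r)=\prod_{k\ne i}F_k(r),\qquad U=\sum_i\sum_rG_i(r)\pi_i(r).$$
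A plan is *clean* if $G_i(\kappa_i)\ge0$ and $w_{ij}\ge\lambda(\rho_{ij})$ for all $j$. A clean plan has $G_i\ge0$ everywhere.

The *scan policy* of a profile moves down through the ranks. It opens box $i$ on reaching $\kappa_i$, and it stops and selects a revealed prize as soon as it is at that prize's rank. It therefore selects the realized prize of highest rank. Prize $(i,j)$ is selected with probability $p_{ij}\pi_i(\rho_{ij})$.

The *base plan* has $\kappa_i^0=(z_i,0,i)$ and $\rho^0_{ij}=(\min\{a_{ij},z_i\},0,i)$. Write $F_i^0$ for its function $F_i$. Every plan has $\kappa_i\ge\kappa_i^0$ and $\rho_{ij}\ge\rho^0_{ij}$. For a level $\lambda$, put
$$H_i(\lambda)=\sum_{j:\min\{a_{ij},z_i\}\le\lambda}p_{ij},\qquad S(\lambda)=\prod_iH_i(\lambda).$$
Then
$$F_i(r)\le F_i^0(r)\le H_i(\lambda(r)),\tag{1}$$
and the second inequality is an equality when the middle coordinate of $r$ is positive.

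If a plan has cap $\kappa_i^0$, every prize with $a_{ij}>z_i$ is in its pool. By the definition of $z_i$, such a plan satisfies
$$G_i(r)=\sum_{j:\rho_{ij}=r}p_{ij}\bigl(w_{ij}-\max\{a_{ij},\lambda(r)\}\bigr).\tag{2}$$
In particular, the base plan is clean.

Let $x\ge\kappa_i^0$ be a rank owned by $i$. To *truncate* a plan at $x$, replace its cap and each prize rank by the minimum of that rank and $x$. The result is a plan. It has the same $G_i$ and $F_i$ below $x$, and its new functions satisfy
$$G_i'(x)\ge\sum_{r\ge x}G_i(r),\qquad G_i'=0\text{ above }x,\qquad F_i'=1\text{ from }x\text{ on}.\tag{3}$$

### 2.2 Profiles and contracts are equivalent

**Lemma 1.** The utility of any transfers $t\ge0$ is at most the maximum of $U$ over all profiles.

*Proof.* We use a perturbation from [EFS]. Let $s=a+t$ and $s'=(1-\varepsilon)s+\varepsilon w$, so that $s'\ge a$. Under $s'$, the agent's utility from a policy is his utility under $t$ plus $\varepsilon$ times the principal's. There are finitely many deterministic policies. So for all small $\varepsilon>0$, every deterministic policy that is optimal for $s'$ is a best response to $t$ with ties broken for the principal.

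Let $\zeta_i\ge z_i$ be the least index for $s'$. Give prize $(i,j)$ the label $(\min\{s'_{ij},\zeta_i\},i)$, and give the cap of box $i$ the label $(\zeta_i,i)$. Sort the distinct labels lexicographically. Replace the $q$-th label $(\lambda,i)$ by the rank $(\lambda^-,q,i)$, where $\lambda^-$ is the largest level not exceeding $\lambda$.

This preserves the order and produces a profile whose scan policy is an index policy for $s'$. Levels were only rounded down, and $c_i=\sum_{j\in\text{pool}}p_{ij}(s'_{ij}-\zeta_i)$. Hence
$$U\ge\sum_{i,j}p_{ij}(w_{ij}-s'_{ij})\pi_i(\rho_{ij})=(1-\varepsilon)\cdot(\text{utility of }t).$$
Let $\varepsilon\to0$. ∎

**Lemma 2.** From a clean profile one can compute in polynomial time a contract $0\le t\le b$ of utility at least $U$. It satisfies $G_i(r)=\sum_{j:\rho_{ij}=r}p_{ij}(b_{ij}-t_{ij})$.

*Proof.* Let $\zeta_i=\lambda(\kappa_i)$. Outside the pool, set $s_{ij}=\lambda(\rho_{ij})\in[a_{ij},w_{ij}]$. In the pool, choose $s_{ij}\in[\max\{a_{ij},\zeta_i\},w_{ij}]$ with
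$$\sum_{j\in\text{pool}}p_{ij}(s_{ij}-\zeta_i)=c_i.$$
At the lower endpoints this sum is at most $c_i$, because $\zeta_i\ge z_i$. At the upper endpoints it is at least $c_i$, because $G_i(\kappa_i)\ge0$. So linear interpolation gives such a choice.

Put $t=s-a$. The identity for $G_i$ is immediate. Each $\zeta_i$ is an index, and the scan policy is an index policy that gives the principal exactly $U$. Favorable tie-breaking can only give her more. ∎

**Lemma 3 (cleaning).** Fix a plan for box $i$. Let $Q$ be a set of ranks owned by $i$ that contains $\kappa_i^0$ and $\kappa_i$. Let $\omega\ge0$ be a function on ranks that is nondecreasing on $Q$ and zero outside $Q$. Apply these steps:

1. Move every prize with $w_{ij}<\lambda(\rho_{ij})$ to the rank $(a_{ij},0,i)$.
2. While $G_i(\kappa_i)<0$, truncate at the next lower rank of $Q$.

The result is a clean plan, no rank increases, and $\sum_rG_i(r)\omega(r)$ does not decrease.

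*Proof.* Step 1 lowers ranks and replaces nonpositive terms of the sum by nonnegative ones. Afterwards $w_{ij}\ge\lambda(\rho_{ij})$ for all $j$, and truncation preserves this. By (2), step 2 ends at $\kappa_i^0$ at the latest.

Consider a truncation from cap $\kappa$ to $x$. We have $G_i\ge0$ below $\kappa$ and $G_i(\kappa)<0$. So (3) gives
$$G'_i(x)\omega(x)\ge\bigl(G_i(x)+G_i(\kappa)\bigr)\omega(x)\ge G_i(x)\omega(x)+G_i(\kappa)\omega(\kappa).$$
Since $\omega$ vanishes strictly between $x$ and $\kappa$, the sum does not decrease. ∎

**Proof of Theorem 3.** Take any profile. Clean each box $i$, with $Q$ the set of all its ranks and $\omega$ equal on $Q$ to the function $\pi_i$ of the *original* profile. Ranks only decrease, so $\pi_i^{\rm new}\ge\pi_i$. Since $G_i^{\rm new}\ge0$,
$$U^{\rm new}\ge\sum_{i,r}G_i^{\rm new}(r)\pi_i(r)\ge U.$$
Together with Lemmas 1 and 2, this shows that $\mathrm{OPT}=\max U$, with or without the restriction $t\le b$. It also shows that a clean profile attains the maximum. ∎

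### 2.3 Mixed plans

A *mixed plan* is a distribution over plans, with $G_i$ and $F_i$ replaced by their expectations. Boxes randomize independently, so the formula for $U$ gives its expectation. A mixed plan is *admissible* if $G_i\ge0$ everywhere.

Admissible mixed plans have a linear description of polynomial size. Use a variable for the probability of each cap $\kappa$. Use another for the joint probability that the cap is $\kappa$ and prize $j$ has a given rank allowed under $\kappa$. Both $G_i$ and $F_i$ are linear in these variables.

**Lemma 4.** From a mixed profile one can compute in polynomial time a contract of utility at least $U$.

*Proof.* With the other boxes fixed, $U$ is linear in $(G_i,F_i)$. A best pure plan for box $i$ is found by trying each cap and then choosing the rank of each prize separately. Replace the mixed plans by best pure plans one at a time. Then clean as in the proof of Theorem 3 and apply Lemma 2. ∎

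## 3. Hardness

**Proposition 5.** Let $\Gamma$ be a graph with $v\ge4$ vertices, maximum degree $\Delta$ and independence number $\alpha$. One can construct in polynomial time an instance with $n=2v^2+1$ and $m\le2\Delta+2$ such that
$$v\alpha/2-1\le\mathrm{OPT}\le v\alpha/2+v+1 .$$

For every $\varepsilon>0$, it is NP-hard to distinguish $\alpha\le v^\varepsilon$ from $\alpha\ge v^{1-\varepsilon}$ [Z]. The proposition gives $v\alpha/4\le\mathrm{OPT}\le2v\alpha$, so Theorem 1(b) follows.

For $\Delta\le3$, it is NP-hard to approximate $\alpha$ within some constant factor [AK]. In that case $\alpha\ge v/4$, so $\mathrm{OPT}=(1+o(1))v\alpha/2$, and Theorem 1(c) follows. Since contracts can be evaluated in polynomial time [HSS], the same bounds apply to finding a contract.

### 3.1 The construction

Let the vertex set be $[v]$, and put $\delta=1/(10v^4)$. Let $N_u$ be the set of neighbors of $u$ that are smaller than $u$. Split $[v^2]$ into $v$ consecutive *groups*, with $i$ in group $u(i)=\lceil i/v\rceil$.

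The levels will be ordered as
$$0<f_1<z_1<x_1<\dots<z_v<x_v<f_2<z_{v+1}<x_{v+1}<\dots<x_{v^2}<C.\tag{4}$$
*Zone* $u$ consists of the levels from $f_u$ to $x_{uv}$. Besides the null box, there are two boxes for each $i\in[v^2]$.

- **Gate $i$** has cost 0 and no value for the principal. Its agent value is $x_i$ with probability $1-\delta$, and 0 otherwise. Its base index is $x_i$.
- **Main box $i$**, in group $u$, has a *top prize* with probability $1-\delta$ and agent value $C$. It also has one *rare prize* of agent value $f_{u'}$ for each $u'$ in
$$Z_u=\{1\}\cup N_u\cup\{u'+1:u'\in N_u\}\subseteq[u].$$
In increasing order of agent value, the rare prizes have cumulative probabilities $\delta^{|Z_u|},\dots,\delta^2,\delta$. Those with $u'\in N_u$ are called *keys*.

In this section the subscript $i$ refers to main box $i$. Its cost will be chosen to make its base index $z_i$. The function $S$ is then determined by the order (4) alone, so we can define $D_i=1/S(x_i)$ before fixing the levels. Because of gate $i$, and since $H_i(x_i)=1$,
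$$S(\lambda)\le\prod_{k\ne i}H_k(\lambda)\le\delta/D_i\qquad\text{for }\lambda<x_i,\tag{5}$$
where $k$ ranges over all other boxes. In particular $D_{i+1}\le\delta D_i$. Now set
$$C=(v+2)D_1,\qquad x_i=C-D_i,\qquad z_i=C-vD_i,\qquad f_u=C-(v+1)D_{(u-1)v+1}.$$
These numbers satisfy (4). By (5) and $S(0)=0$,
$$(C-\lambda)S(\lambda)\le1\qquad\text{for all }\lambda\in\Lambda.\tag{6}$$

Give main box $i$ the cost $c_i=(1-\delta)vD_i$, which makes its base index $z_i$. Define the principal's values through $w=a+b$:

- The top prize has $w=C+(v-|N_{u(i)}|-\tfrac12)D_i$.
- A key of probability $p$ has $w=C+(1-\delta)D_i/p$.
- Every other rare prize has $w=a$.

Each $D_i$ is a power of $1/\delta$ with exponent $O(v^3)$, so all numbers have polynomial length. The choice of $Z_u$ gives two properties.

**(P1)** Let $k$ be a main box and let $\lambda<z_k$ lie in zone $u$. The highest rare prize of $k$ with agent value at most $\lambda$ has probability at least $(1-\delta)H_k(\lambda)$. It is a key if and only if $u\in N_{u(k)}$, and in that case its agent value is $f_u$.

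**(P2)** A key of box $k$ with agent value $f_u$ has probability at most $\delta H_k(\lambda)$ for every $\lambda\ge f_{u+1}$.

### 3.2 Upper bound on OPT

Take an optimal clean profile. Every prize with $b=0$ has its rank at level $a$. So the gates and the null box contribute nothing. Rare prizes other than keys lie outside the pools and also contribute nothing.

Consider main box $i$. Let $\theta=C-\lambda(\kappa_i)$, let $\mu$ be the number of keys outside the pool, and let $p'\le\delta$ be the total probability of the keys inside it. If the top prize is in the pool, then
$$G_i(\kappa_i)=(1-\delta+p')\,\theta-(1-\delta)(\mu+\tfrac12)D_i.\tag{7}$$
Otherwise $G_i(\kappa_i)$ is smaller.

If the cap has level above $x_i$, then $\theta\le(v+1)\delta D_i$ and (7) is negative. If the cap has level $x_i$ and $\mu\ge1$, then (7) is again negative. So every main box is of one of two kinds:

- *Active:* its cap has level $x_i$, all its keys are in the pool, and $G_i(\kappa_i)\le(1+\delta)D_i/2$.
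- *Inactive:* its cap has level $z_i$, and $G_i(\kappa_i)\le vD_i$.

In both cases the top prize is in the pool. It remains to bound three kinds of terms in $U$.

**Active pools.** By (1), $\pi_i(\kappa_i)\le1/D_i$, so each active pool contributes at most $(1+\delta)/2$. Call an active box $i$ *blocked* if some active box $k$ has $u(i)\in N_{u(k)}$. The key of $k$ with agent value $f_{u(i)}$ then ranks above $\kappa_i$. By (P1), $F_k(\kappa_i)\le\delta H_k(x_i)$, so a blocked box contributes at most $\delta$.

The groups containing an unblocked active box form an independent set of $\Gamma$. So active pools contribute at most $(1+\delta)v\alpha/2+v^2\delta$ in total.

**Inactive pools.** By (5), each contributes at most $v\delta$. Their total is at most $v^3\delta$.

**Keys outside pools.** Such a key belongs to an inactive box $i$. Let it have probability $p$ and rank $r$ of level $\lambda$. By (5) and (6), it contributes
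$$\bigl((1-\delta)D_i+p(C-\lambda)\bigr)\pi_i(r)\le\delta+\frac{p}{H_i(\lambda)}\prod_{k\ne i}\frac{F_k(r)}{H_k(\lambda)} .$$
Every fraction on the right is at most 1.

Suppose the key has agent value $f_u$. If $\lambda$ lies above zone $u$, the first fraction is at most $\delta$ by (P2). The keys of agent value $f_u$ whose ranks lie in zone $u$ belong to different boxes. For all but the highest-ranked of them, the product contains a factor of at most $\delta$, by (P1) applied to the box of the highest-ranked one.

There are at most $v^3$ keys and $v$ zones, so these terms total at most $v+2v^3\delta$.

Adding the three bounds gives $\mathrm{OPT}\le v\alpha/2+v+5v^3\delta\le v\alpha/2+v+1$.

### 3.3 Lower bound on OPT

Take a maximum independent set. For each main box $i$ whose group is in the set, put the cap, the top prize and all keys at rank $(x_i,1,i)$. Leave everything else at its base rank. By (7), each of these $v\alpha$ boxes has $G_i(\kappa_i)\ge(1-\delta)D_i/2$, and the profile is clean.

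Fix such a box $i$. Unchanged boxes and changed boxes $k<i$ have $F_k(\kappa_i)=H_k(x_i)$. A changed box $k>i$ has $u(i)\notin N_{u(k)}$, so (P1) gives $F_k(\kappa_i)\ge(1-\delta)H_k(x_i)$. Hence $\pi_i(\kappa_i)\ge(1-\delta)^{v^2}/D_i$, and
$$\mathrm{OPT}\ge(1-\delta)^{v^2+1}\,v\alpha/2\ge v\alpha/2-1 .$$
This proves Proposition 5. ∎

## 4. The approximation algorithm

### 4.1 Gains and loads

For a mixed profile, define the *load* of box $i$ at rank $r$ by
$$y_i(r)=1-\frac{F_i(r)}{F_i^0(r)}=\Pr[\rho_{ij}>r\mid\rho^0_{ij}\le r].$$
The probability is over the plan and the prize $j$, and $y_i(r)=0$ if $F_i^0(r)=0$. Let $Y(r)=\sum_iy_i(r)$.

For $r$ owned by $i$, define the *gain* $g(r)=G_i(r)\prod_{k\ne i}F_k^0(r)$. Gains and loads are linear in the mixed plans, and rank $r$ contributes
$$g(r)\prod_{k\ne i}(1-y_k(r))$$
to $U$. For a set $X$ of ranks, let $U(X)$ be its total contribution and $g(X)$ its total gain. The base plan has zero load.

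**Lemma 6.**

(a) Suppose an admissible mixed profile has $Y\le L$ on a set $A$, where $L\ge1$. Then one can compute a contract of utility at least $g(A)/(4L)$.

(b) Take a clean profile and a set $X$ of ranks. One can mix each plan with its base plan and choose $A\subseteq X$ so that the mixture has $Y\le1$ on $A$ and $g(A)\ge U(X)/7$. Here $U(X)$ refers to the original profile.

*Proof.* (a) Use each given plan with probability $1/(2L)$, and the base plan otherwise. At least a $1/(2L)$ fraction of every gain remains. On $A$ we now have $\prod_k(1-y_k)\ge1-Y\ge1/2$. All other contributions are nonnegative. Apply Lemma 4.

(b) For integers $L\ge1$, let $A_L=\{r\in X:Y(r)\le L\}$. The owner's load is at most 1, so
$$U(X)\le\sum_{r\in X}g(r)e^{1-Y(r)}\le\sum_{L\ge1}e^{2-L}g(A_L).$$
Since $\sum_{L\ge1}Le^{2-L}<7$, some $L$ has $g(A_L)\ge L\,U(X)/7$. Take $A=A_L$ and use the given plans with probability $1/L$. ∎

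For a fixed set $A$, maximizing $g(A)$ subject to $Y\le1$ on $A$ is a linear program. The difficulty is to find $A$. The next lemma does this when the loads are monotone.

### 4.2 A packing lemma

A *system* consists of polynomially many items. Item $e$ has a *start* rank $\sigma_e$ and a polytope of *actions* with a description of polynomial size. An action determines, linearly, gains $g_e(r)\ge0$, loads $\ell_e(r)\ge0$ and a weight $\beta_e\ge0$. We require:

- **(S1)** Gains and loads vanish below $\sigma_e$, and $\ell_e$ is nonincreasing from $\sigma_e$ on.
- **(S2)** There is an *idle* action with zero load and zero weight.
- **(S3)** For each action and each rank $x\ge\sigma_e$, there is an action with zero load above $x$, no larger loads or weight, and no smaller gains at ranks up to $x$.

A *solution* consists of an action for each item and a set $A$ of ranks, with $\sum_e\ell_e\le1$ on $A$ and $\sum_e\beta_e\le1$. Its value is $\sum_e\sum_{r\in A}g_e(r)$. Put $D=1+\lceil\log_2R\rceil$.

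**Lemma 7.** In polynomial time one can find actions and a set $A$ whose value is at least $1/D$ times the optimum, with $\sum_e\ell_e\le1$ on $A$ and $\sum_e\beta_e\le2$.

*Proof.* A *block* consists of an interval $J$ of ranks, a threshold $x\in J$, and a budget in $\{0,1/R,\dots,1\}$. Its items are those with $\sigma_e\in J$ and $\sigma_e\le x$. Its value is the optimum of the following linear program. Choose actions for these items with zero load above $J$, total load at most 1 at $x$, and total weight within the budget. Maximize the gain on $\{r\in J:r\ge x\}$.

By dynamic programming, find blocks of maximum total value that have disjoint intervals and total budget at most 2. Make all other items idle, and let $A$ be the union of the sets $\{r\in J:r\ge x\}$. Only the items of a block have load on its interval. So by (S1), the load is at most 1 on $A$.

To bound the value, take an optimal solution with rank set $A^*$, and build a balanced binary tree of intervals over the ranks. For $r\in A^*$ with $r\ge\sigma_e$, charge $g_e(r)$ to the smallest tree interval containing both $\sigma_e$ and $r$. Some depth receives at least a $1/D$ fraction of the value.

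For each charged interval $J$ at that depth, let $x$ be the lowest rank $r$ charged to it. Every item charged to $J$ has $\sigma_e\le x$. Indeed, either $J$ is a single rank, or the charged starts lie in its lower half and the charged ranks in its upper half.

Apply (S3) at the top of $J$ to the items with $\sigma_e\in J$ and $\sigma_e\le x$, and round their total weight up to a multiple of $1/R$. Since $x\in A^*$, these actions are feasible for the resulting block, and they earn at least the charged gain. There are at most $R$ such blocks and their item sets are disjoint, so their budgets total at most 2. ∎

### 4.3 The low system

A rank $r$ owned by $i$ is *high* if $r>\kappa_i^0$, and *low* otherwise. Write $U=U_{\rm low}+U_{\rm high}$ accordingly.

The *low system* describes plans with cap $\kappa_i^0$. Its items are the prizes $(i,j)$, with start $\rho^0_{ij}$ and weight 0. An action is a distribution of $\rho_{ij}$ over the ranks $r\in[\rho^0_{ij},\kappa_i^0]$ that are owned by $i$ and have $\lambda(r)\le w_{ij}$. For $r\ge\rho_{ij}^0$, put
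$$g_{ij}(r)=\Pr[\rho_{ij}=r]\;p_{ij}\bigl(w_{ij}-\max\{a_{ij},\lambda(r)\}\bigr)\prod_{k\ne i}F_k^0(r),\qquad \ell_{ij}(r)=\frac{p_{ij}\Pr[\rho_{ij}>r]}{F_i^0(r)}.$$
Properties (S1) and (S2) are clear. For (S3), move all probability above $x$ to $\rho^0_{ij}$.

A choice of actions defines an admissible mixed profile. By (2), the item gains sum to $g$, and the item loads sum to $Y$. Let $V_{\rm low}$ be the optimum of this system. Lemmas 7 and 6(a) give a contract of utility at least $V_{\rm low}/(4D)$.

**Lemma 8.** Every clean profile satisfies $V_{\rm low}\ge U_{\rm low}/7$.

*Proof.* Truncate every plan at $\kappa_i^0$. By (3), the new profile is clean and has value at least $U_{\rm low}$. Lemma 6(b), applied to the set of all ranks, gives the required solution. ∎

### 4.4 The grid and its windows

Fix $\tau>0$, and select *grid levels* as follows. Select $\max\Lambda$. Then go down through $\Lambda$, and select $\lambda$ whenever $(x-\lambda)S(\lambda)\ge\tau$, where $x$ is the most recently selected level.

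Let $\overline\lambda$ be the least grid level that is at least $\lambda$. For a grid level $x<\max\Lambda$, let $x^+$ be the next grid level above it. Then
$$(\overline\lambda-\lambda)S(\lambda)<\tau,\qquad (x^+-x)S(x)\ge\tau .\tag{8}$$
In particular, $S$ is positive at every grid level. A *grid rank* is a rank with a grid level and a positive middle coordinate.

Call prize $(i,j)$ *rich* if $w_{ij}\ge\overline{z_i}$. For grid levels $\xi\le x$, define
$$E_i(\xi,x)=\frac{\mathbf 1[x<z_i]}{H_i(x)}\sum_{\substack{j\text{ rich}\\ \xi<a_{ij}\le x}}p_{ij},\qquad E(\xi,x)=\sum_iE_i(\xi,x).$$

Let $\xi_1$ be the lowest grid level. Let $\xi_{h+1}$ be the lowest grid level $x>\xi_h$ with $E(\xi_h,x)>1$, as long as one exists. This defines $\xi_1<\dots<\xi_K$. *Window* $h$ consists of the grid ranks with level in $[\xi_h,\xi_{h+1})$, where $\xi_{K+1}=\infty$. By construction,
$$E(\xi_h,\lambda(r))\le1\qquad\text{for every $r$ in window }h.\tag{9}$$

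**Lemma 9.** $V_{\rm low}\ge(K-1)\tau$.

*Proof.* For each $h\ge2$, put $x=\xi_h$ and $E=E(\xi_{h-1},x)>1$. Move each prize $(i,j)$ counted in $E$ to rank $(x,1,i)$ with probability $1/E$, and leave it at its base rank otherwise. This is allowed because $a_{ij}\le x<z_i$ and $w_{ij}\ge\overline{z_i}\ge x^+$. Different values of $h$ use different prizes. All other prizes are idle. Let $A$ consist of the ranks $(\xi_h,1,i)$ with $h\ge2$.

By (1) and (8), the gain of a moved prize at its new rank is at least
$$\frac{p_{ij}(x^+-x)S(x)}{E\,H_i(x)}\ge\frac{\tau\,p_{ij}}{E\,H_i(x)}.$$
For each $h$, these gains sum to at least $\tau$.

Prizes used for a larger $h$ start above level $x$, and prizes used for a smaller $h$ stay below it. So the load at a rank $(x,1,i)$ comes only from the prizes used for $h$. It is at most $\sum p_{ij}/(E\,H_i(x))=1$. ∎

The next lemma moves the high part of any profile onto the grid.

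**Lemma 10.** For every clean profile there is another clean profile in which:

(i) the high grid ranks contribute at least $U_{\rm high}-n\tau$, where $U_{\rm high}$ refers to the original profile;

(ii) every prize with $a_{ij}<z_i$ and $\rho_{ij}>\rho_{ij}^0$ is rich.

*Proof.* List in increasing order the high ranks used as caps or prize ranks. There are at most $2nm$ of them. If the $q$-th is $r$, owned by $i$, put $\hat r=(\overline{\lambda(r)},q,i)$. This is a high grid rank, and the map $r\mapsto\hat r$ preserves order.

Replace each such $r$ by $\hat r$, and return each prize of low rank to its base rank. The results are plans. A box with cap $\kappa_i^0$ gets its base plan. In any other box, a prize of low rank was outside the pool, so it has $a_{ij}\le z_i$ and its base rank has level $a_{ij}$.

For box $i$, let $Q$ consist of $\kappa_i^0$ and its ranks $\hat r$. Set $\omega(\hat r)=\pi_i(r)$, computed in the original profile, and set $\omega=0$ elsewhere.

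At a high rank $r$ of box $i$ we have $H_i(\lambda(r))=1$, so (1) gives $\pi_i(r)\le S(\lambda(r))$. By (8), raising the levels therefore costs at most $p_{ij}\tau$ for each prize $j$. So the new plan has $\sum G_i\omega$ at least the original high contribution of box $i$, minus $\tau$. Now clean every box by Lemma 3, which preserves this bound.

Every prize that originally had rank at most $r$ now has rank at most $\hat r$. Hence the new value of $\pi_i(\hat r)$ is at least $\omega(\hat r)$. All $G_i$ are now nonnegative, so (i) follows.

After step 1 of cleaning, a prize with $a_{ij}<z_i$ is either at its base rank or at a rank $\hat r$ with $w_{ij}\ge\lambda(\hat r)\ge\overline{z_i}$. Step 2 does not move prizes that are at their base ranks. This proves (ii). ∎

### 4.5 The window systems

Fix a window $h$ and a rank $r^*$ in it. Let $W$ be the set of ranks of the window that are at least $r^*$.

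The items of the corresponding *window system* are the boxes, with starts $\kappa_i^0$. An action is an admissible mixed plan together with a weight $\beta_i\in[0,1]$ such that
$$y_i(r)\le\beta_i+E_i(\xi_h,\lambda(r))\qquad\text{for all }r\in W\text{ with }r<\kappa_i^0.\tag{10}$$
Its gain is $g(r)$ at the high ranks $r\in W$ owned by $i$, and zero elsewhere. Its load is $y_i(r)=1-F_i(r)$ for $r\ge\kappa_i^0$, and zero below $\kappa_i^0$.

Property (S1) is clear, and the base plan with weight 0 gives (S2). For (S3), truncate every plan in the mixture at the highest rank owned by $i$ that is at most $x$. By (3), this preserves admissibility and (10), and has the required effect on gains and loads.

**Lemma 11.**

(a) From a window system with optimum $V$, one can compute a contract of utility at least $V/(16D)$.

(b) For every clean profile, some window system has optimum at least $(U_{\rm high}-n\tau)/(7K)$.

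*Proof.* (a) Apply Lemma 7 and replace $A$ by $A\cap W$, which loses no value. Let $r\in A$. The boxes with $\kappa_i^0\le r$ have total load at most 1 at $r$. By (9) and (10), the other boxes have $\sum_i y_i(r)\le2+1$. Apply Lemma 6(a) with $L=4$.

(b) We may assume $U_{\rm high}>n\tau$. Take the profile from Lemma 10. For some window $h$, the set $X$ of its high ranks has $U(X)\ge(U_{\rm high}-n\tau)/K$. Apply Lemma 6(b) to obtain a mixture and a nonempty set $A\subseteq X$. Put $r^*=\min A$ and $\beta_i=y_i(r^*)$. Then $\sum_i\beta_i\le1$, and the load on $A$ is at most 1.

It remains to check (10). For $r\in W$ with $r<\kappa_i^0$,
$$y_i(r)F_i^0(r)\le\Pr[\rho^0_{ij}\le r^*<\rho_{ij}]+\Pr[r^*<\rho_{ij}^0\le r<\rho_{ij}],$$
with probabilities over the plan and the prize. The first term equals $\beta_iF_i^0(r^*)$, which is at most $\beta_iF_i^0(r)$.

Since $r^*$ and $r$ are grid ranks, a prize counted in the second term has $\xi_h<a_{ij}\le\lambda(r)<z_i$. It is rich by Lemma 10(ii). So the second term is at most $E_i(\xi_h,\lambda(r))H_i(\lambda(r))$. Dividing by $F_i^0(r)=H_i(\lambda(r))>0$ gives (10). ∎

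### 4.6 Proof of Theorem 1(a)

If $\mathrm{OPT}=0$, every contract is optimal. Otherwise $\mathrm{OPT}$ is the value of a profile, so it is a positive rational of polynomial length. Trying polynomially many powers of two therefore includes a value
$$\tau\in\left[\frac{\mathrm{OPT}}{8n},\frac{\mathrm{OPT}}{4n}\right].$$
The algorithm computes the contract from the low system. For each candidate $\tau$, it also computes the contracts from all window systems. It returns the best one.

Consider an optimal clean profile and the value of $\tau$ above. There are three cases.

- If $U_{\rm low}\ge\mathrm{OPT}/2$, then $V_{\rm low}\ge\mathrm{OPT}/14$ by Lemma 8.
- If $K-1\ge\sqrt n$, then $V_{\rm low}\ge\mathrm{OPT}/(8\sqrt n)$ by Lemma 9.
- Otherwise $U_{\rm high}-n\tau\ge\mathrm{OPT}/4$ and $K\le2\sqrt n$. By Lemma 11(b), some window system has optimum at least $\mathrm{OPT}/(56\sqrt n)$.

In every case the returned contract has utility at least $\mathrm{OPT}/(896\sqrt n\,D)$, and $D=O(\log(nm))$. ∎

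## 5. The additive scheme

We prove Theorem 2 with $1-O(\varepsilon)$ in place of $1-\varepsilon$, which suffices after rescaling. Put $L=\lceil\ln(1/\eta)\rceil$, $\delta=\varepsilon/L$ and $\gamma=\varepsilon^2/L^2$.

**Breakpoints.** Take an optimal clean profile. Let $\Phi(r)=\prod_iF_i(r)$, which is the probability that the selected prize has rank at most $r$. Let $r_0$ be the lowest rank with $\Phi(r_0)\ge\eta$. By the identity in Lemma 2, the ranks below $r_0$ contribute at most $\eta B$.

Let $r_{h+1}$ be the lowest rank with $\Phi(r_{h+1})>(1+\varepsilon)\Phi(r_h)$, as long as one exists. This gives $O(L/\varepsilon)$ breakpoints. For $r\ge r_0$, let $r_{h(r)}$ be the last breakpoint that is at most $r$.

The ratios $F_k(r)/F_k(r_{h(r)})$ are all at least 1, and their product is at most $1+\varepsilon$. Hence
$$\mathrm{OPT}\le\eta B+(1+\varepsilon)\sum_i\sum_{r\ge r_0}G_i(r)\,\pi_i(r_{h(r)}).\tag{11}$$

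**Guessing.** Call box $i$ *big* if $F_i(r_0)<1-\delta$, and *small* otherwise. Since $\sum_i(1-F_i(r_0))\le-\ln\Phi(r_0)\le L$, there are at most $L^2/\varepsilon$ big boxes. Enumerate all possibilities for:

- the breakpoints and the set of big boxes;
- for each big $i$ and each $h$, the largest power $f_{ih}$ of $1-\gamma$ that is at most $F_i(r_h)$, noting that $F_i(r_h)\ge\eta$;
- for each $h$, the integer $N_h=\bigl\lceil\delta^{-1}\sum_{i\text{ small}}(1-F_i(r_h))\bigr\rceil\le L/\delta+1$.

There are $|I|^{\mathrm{poly}(L/\varepsilon)}$ possibilities.

**A linear program.** For each guess, put
$$P_{ih}=(1-\delta)^{N_h}\prod_{k\ne i,\ k\text{ big}}f_{kh}.$$
Maximize $\sum_i\sum_{r\ge r_0}G_i(r)P_{i,h(r)}$ over admissible mixed profiles, subject to the following constraints for all $h$:
$$F_i(r_h)\ge f_{ih}\ \ (i\text{ big}),\qquad F_i(r_0)\ge1-\delta\ \ (i\text{ small}),\qquad\sum_{i\text{ small}}(1-F_i(r_h))\le\delta N_h .$$
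For $0\le x\le\delta$ we have $1-x\ge(1-\delta)^{x/\delta}$. So every feasible profile has $\pi_i(r)\ge P_{i,h(r)}$, and its value $U$ is at least the objective. Lemma 4 turns it into a contract.

For the correct guess, the optimal profile is feasible. Its small boxes other than $i$ satisfy $\prod F_k(r_h)\le e^{-\delta(N_h-2)}$. Also $(1-\delta)^{N_h}\ge e^{-(\delta+\delta^2)N_h}$. Therefore
$$\frac{\pi_i(r_h)}{P_{ih}}\le e^{2\delta+\delta^2N_h}(1-\gamma)^{-L^2/\varepsilon}=e^{O(\varepsilon)}.$$
By (11), the best contract found has utility at least $(1-O(\varepsilon))\mathrm{OPT}-\eta B$. ∎

## 6. The hidden-box model

In the model of [EFS] there are $n$ actions and $m$ outcomes. Outcome $j$ gives the principal reward $b_j\ge0$. Outcome 0 has $b_0=0$ and is always available. Action $i$ costs $c_i$ and reveals an independent random outcome $X_i$. A contract pays $t_j\ge0$ if the agent selects outcome $j$, whichever action produced it. The agent has no values of his own and breaks ties in the principal's favor.

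Here we define the index of action $i$ as $\sup\{z:\mathbb E(t_{X_i}-z)^+\ge c_i\}$. The agent's optimal policies are exactly the index policies [W, EFS]. We call an index policy *eager* if it continues at equality.

We may assume $t_0=0$. Indeed, replacing each $t_j$ by $(t_j-t_0)^+$ keeps the agent's response optimal and lowers its payment by $t_0$.

### 6.1 A $4n$-approximation

Let $\mu_i=\mathbb E\,b_{X_i}$. Suppose action 1 maximizes $\mu_i-c_i$, and put $\theta=(\mu_1-c_1)/2$.

The agent's utility is nonnegative, and whether he takes action $i$ is independent of $X_i$. So every contract has utility at most $\sum_i\Pr[i\text{ is taken}](\mu_i-c_i)$. If $\theta\le0$, the zero contract is optimal. Otherwise $\mathrm{OPT}\le2n\theta$.

Call action $i$ *good* if $\mathbb E(b_{X_i}-\theta)^+\ge c_i$. Let $\mathcal E$ be the event that some good action has $b_{X_i}>\theta$. We balance two contracts, in the spirit of the threshold proof of the prophet inequality [SC]. Debt contracts for search also appear in [HSS, DVX].

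**The debt contract $t_j=(b_j-\theta)^+$.** Every good action has a nonnegative index. On $\mathcal E$, an eager policy therefore ends with a positive payment, which leaves the principal $\theta$. She never receives a negative amount, so her utility is at least $\theta\Pr[\mathcal E]$.

**The linear contract $t_j=(1-\theta/\mu_1)b_j$.** Action 1 has index at least $\theta$, because $\mathbb E(t_{X_1}-\theta)^+\ge\mu_1-2\theta=c_1$. Every action before it in the index order also has index at least $\theta$, and so is good.

An eager policy stops before action 1 only if one of these actions pays more than $\theta$, which implies $\mathcal E$. When action 1 is taken, the selected reward is at least $b_{X_1}$. So the utility is at least
$$(\theta/\mu_1)\cdot\mu_1\cdot(1-\Pr[\mathcal E])=\theta(1-\Pr[\mathcal E]).$$

Choose the debt contract if $\Pr[\mathcal E]\ge1/2$, and the linear contract otherwise. The utility is at least $\theta/2\ge\mathrm{OPT}/(4n)$.

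### 6.2 Hardness

We adapt the graph-product argument for semi-induced matchings and pricing from [CLN]. The additional difficulty is that a contract can pay more than the reward, which acts as a negative price.

Let $\Gamma$ have $v\ge2$ vertices and independence number $\alpha$. Form the graph on $k$-tuples of vertices in which two tuples are adjacent if they are adjacent in some coordinate. It has $N=v^k$ vertices. Its independence number is $\alpha^k$, since a set is independent exactly when all its projections are. Number its vertices $1,\dots,N$, and let $\mathcal N(u)$ be the closed neighborhood of $u$.

Put $M=N^2$, $\gamma=1/(4N)$ and $\delta=1/(8N^4)$. Each vertex $j$ is an outcome with reward $b=2M^N$. There are $2N$ actions, each of which yields outcome 0 except as stated:

- *Buyer* $u$ yields each $j\in\mathcal N(u)$ with probability $q_u=\delta M^{-u}$, and costs $q_u(|\mathcal N(u)|\,b-M^u)$.
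- *Guard* $j$ yields $j$ with probability $\gamma$, and costs $\gamma b$.

The probabilities of nonzero outcomes, summed over all actions, are at most $1/2$.

Write $y_j=b-t_j$. Guard $j$ has a nonnegative index exactly when $y_j\le0$. Buyer $u$ has a nonnegative index exactly when $\sum_{j\in\mathcal N(u)}y_j\le M^u$. Let $T$ be the set of such buyers. Actions with negative index are never taken.

**Lower bound.** Take a maximum independent set. Put $y_j=M^j$ on this set and $y_j=0$ elsewhere. Each $u$ in the set belongs to $T$. With probability at least $q_u/2$, buyer $u$ yields outcome $u$ and all other actions yield 0. An eager policy then gives the principal $M^u$. These events are disjoint, so $\mathrm{OPT}\ge\delta\alpha^k/2$.

**Upper bound.** Fix a contract, and let $\nu=\max\{0,-\min_jy_j\}$. If $\nu>0$, a guard $j$ with $y_j=-\nu$ has positive index. With probability at least $\gamma/2$, it yields $j$ while all other actions yield 0, and the principal then loses $\nu$. Her utility is therefore at most
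$$\sum_{u\in T}q_u\sum_{j\in\mathcal N(u)}y_j^+-\frac{\gamma\nu}{2}\ \le\ \sum_{u\in T}q_u\sum_{j\in\mathcal N(u)}y_j',\qquad\text{where } y_j'=(y_j-N\nu)^+.$$
The inequality uses $\delta N^3=\gamma/2$.

Every $u\in T$ has $\sum_{j\in\mathcal N(u)}y_j'\le M^u$. Indeed, if this sum is positive, it is at most $\sum y_j^+-N\nu\le\sum y_j$. So each $u\in T$ contributes at most $\delta$.

Call $u\in T$ *paying* if some $j(u)\in\mathcal N(u)$ has $y'_{j(u)}>M^{u-1}$. The other buyers contribute at most $\delta N^2/M=\delta$ in total. If $u<u'$ are both paying, then $y'_{j(u')}>M^u$, and hence
$$j(u')\notin\mathcal N(u).\tag{12}$$

By (12), the paying buyers with $j(u)=u$ form an independent set. Every other paying buyer has a coordinate $l$ in which $u_l$ is adjacent to $j(u)_l$ in $\Gamma$. Label it by $(l,u_l,j(u)_l)$. Two buyers with the same label would violate (12), so there are at most $kv^2$ such buyers. Therefore
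$$\delta\alpha^k/2\le\mathrm{OPT}\le\delta(\alpha^k+kv^2+1).$$

Take $k=\lceil2/\varepsilon\rceil$. The two cases $\alpha\le v^\varepsilon$ and $\alpha\ge v^{1-\varepsilon}$ of [Z] give values of $\mathrm{OPT}$ that differ by a factor of at least $N^{1-2\varepsilon}/(2k+4)$. Since $n=2N$ and $\varepsilon$ is arbitrary, Theorem 4 follows. ∎

## 7. Remaining questions

The reduction in Section 3 uses exponentially large values and exponentially small probabilities. Some such feature is needed for hardness of approximation, unless NP has quasi-polynomial algorithms. Indeed, when $B/\mathrm{OPT}$ is quasi-polynomially bounded, Theorem 2 gives a $(1-\varepsilon)$-approximation in quasi-polynomial time.

We do not know whether an additive FPTAS exists, or whether the logarithm in Theorem 1(a) can be removed.
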